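# On lump instability under non-integrable perturbations of the Davey–Stewartson II equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a local cubic perturbation of the focusing Davey–Stewartson II equation destroys the lump, whatever perturbation of the initial data accompanies it. Below 15/8 of the lump mass, no solution of the perturbed equation keeps a localized core or collapses in Ozawa's manner. Traveling waves do not exist below three lump masses. For all but countably many values of the perturbation parameter they do not exist at all.

## §1. Introduction

The focusing Davey–Stewartson II (DS-II) equation is an integrable model in 2+1 dimensions with rational solitons, called lumps [1]. We ask what remains of them in the perturbed equation

$$
i\partial_tq+2(\partial_\zeta^2+\partial_{\bar\zeta}^2)q+(g+\bar g)q+2\varepsilon|q|^2q=0,\qquad \partial_{\bar\zeta}g=\partial_\zeta|q|^2,
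$$

where $\varepsilon\in\mathbb R$. In the variable $z=x+iy=e^{i\pi/4}\zeta$ it reads

$$
iq_t+2q_{xy}+2Vq=0,\qquad V=(T+\varepsilon)|q|^2,\qquad T=2\partial_x\partial_y\Delta^{-1}.\tag{1.1}
$$

We write $r=|z|$ and call $\int|q|^2$ the mass. For $\varepsilon=0$ the basic lump is $2/(1+r^2)$, of mass $4\pi$. Ozawa [2] obtained from it the collapsing solution $2t^{-1}e^{ixy/2t}(1+r^2/t^2)^{-1}$.

Gadyl'shin and Kiselev [3] showed that, for $\varepsilon=0$, the pole of the scattering problem that carries a lump disappears under a small perturbation of the data, provided a certain integral $Q_1$ of the perturbation is nonzero. Pelinovsky and Sulem [4] studied this instability for multi-lump potentials. Perry [5] made it rigorous and global in the spectral parameter for the basic lump. Some condition on the perturbation is unavoidable there, since a shifted lump is still a lump.

For $\varepsilon\ne0$, Ghidaglia and Saut [6] excluded traveling waves outside a range of parameters that contains the integrable point. Inside this range only radial profiles were excluded. Klein and Saut [7, §2.2] conjectured that neither the lump nor Ozawa's collapse persists in the non-integrable case. (Their coupling constant is $1/(1-\varepsilon)$.)

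We prove that for $\varepsilon\neq0$ the instability is unconditional. The perturbation of the data need not be small, compactly supported or generic. The conclusion concerns the solution itself rather than its scattering data.

**Theorem 1.** *Let $\varepsilon\ne0$ and $0<t_*\le\infty$. Let $q\in C([0,t_*);L^2)$ be a weak solution of (1.1) with bounded mass, of the form*

$$
q(t,z)=\frac1{\lambda(t)}(P+\mathcal R)\Big(t,\frac{z-z_0(t)}{\lambda(t)}\Big),\qquad |P|+|\nabla P|\le C(1+r)^{-a},\quad a>1.\tag{1.2}
$$

*Suppose that $\lambda>0$ and $z_0$ are $C^1$, that $\int^{t_*}\lambda^{-2}dt=\infty$, and that $\lambda\dot\lambda\to0$, $\lambda\dot z_0\to0$ and $\mathcal R(t)\to0$ in $L^4_{\rm loc}$ as $t\to t_*$. Then the mass of $P(t)$ has no limit point in $(0,15\pi/2)$. In particular, $P(t)\to0$ for every such solution of mass below $15\pi/2$.*

The core $P$ may depend on time in any way. For $\lambda=1$, after a Galilean transformation, (1.2) describes a soliton or a breather plus radiation. For $\lambda=t_*-t$ it describes Ozawa's collapse.

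By a traveling wave we mean a solution $e^{i\omega_0t}u(z-vt)$ with a nonzero profile $u\in L^2\cap L^4$.

**Theorem 2.** *(a) There is a locally finite set $\mathcal M\subset[12\pi,\infty)$ that contains the mass of every traveling wave of (1.1) with $\varepsilon\ne0$.*

*(b) If $u_n$ are profiles of traveling waves for the values $\varepsilon_n$, and $(u_n,\varepsilon_n)\to(u,\varepsilon)$ in $L^2\times\mathbb R$ with $u\ne0$, then $\varepsilon_n=\varepsilon$ for large $n$. Thus no lump, of any order, persists. Traveling waves exist for at most countably many $\varepsilon$.*

The proofs use the tail of the solution. Its leading term is fixed by the mass and is even in $y$. The linear operator and the nonlocal term both reverse parity in $y$, while the term $\varepsilon|q|^2q$ preserves it. This leads to a solvability condition that can be computed.

A solvability condition also underlies the nonpersistence of sine-Gordon breathers [8]. Expansions at infinity were used to classify non-radiative waves in [9]. The argument of §5 is of the Morse–Sard type.

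**Remark 1.1.** We do not prove scattering. We also do not exclude traveling waves for which both the mass and $\varepsilon$ are exceptional in the sense of Theorem 2. For $\varepsilon=0$ we add nothing to the spectral results of [3–5].

## §2. Reduction of the problem

Put $E_R=\{\max(|x|,|y|)\ge R\}$. Let $S(R)$ be the supremum over $E_R$ of the modulus of the function under consideration. We write $f=O_2(r^{-b})$ if $\|f\|_{L^2(R<r<2R)}=O(R^{1-b})$, and similarly with a factor $\log r$. The letter $\eta$ denotes a small positive number, which may be decreased along the way.

The operator $T$ is bounded and self-adjoint in $L^2$. Its kernel is

$$
\mathcal K=\pi^{-1}\operatorname{Im}z^{-2}=-2xy/(\pi r^4).
$$

Cut a real density $\rho$ at the radius $R$. Expand the kernel for the inner part and use the $L^2$ bound for the outer part. This gives

$$
\Big\|(T+\varepsilon)\rho-\mathcal K\int_{r<R}\rho\Big\|_{L^2(r>\sqrt2R)}\le \frac C{R^2}\int_{r<R}r|\rho|+C\|\rho\|_{L^2(r>R)}.\tag{2.1}
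$$

If $\rho$ is bounded and $\rho=O(r^{-\nu})$ with $\nu>2$, the same argument gives

$$
T\rho=\frac1\pi\operatorname{Im}\sum_{0\le n<\nu-2}\frac{n+1}{z^{n+2}}\int z'^n\rho(z')\,dz'+O_2(r^{-\nu}\log r).\tag{2.2}
$$

Here and below $dz'$ is the area element.

Next let $w\in L^2$ and $w_{xy}-\omega w=f\in L^1$, with $\omega$ real. Put $\sigma=x\pm y$ and $X=x\mp y$, with the sign chosen so that $\pm\omega\le0$. After the Fourier transform in $X$,

$$
\hat w(\sigma,\xi)=\pm\int_\sigma^\infty\frac{\sin k(\sigma'-\sigma)}k\,\hat f(\sigma',\xi)\,d\sigma',\qquad k=\sqrt{\xi^2+|\omega|}.\tag{2.3}
$$

Indeed, the difference of the two sides is a trigonometric function of $\sigma$. It is also the sum of an $L^2$ function and a function vanishing at $+\infty$, so it is zero. The same argument works from $-\infty$. Hence

$$
w(z)=\pm\int_{\Gamma}J_0\Big(2\sqrt{|\omega(x'-x)(y'-y)|}\Big)f(z')\,dz',\qquad S(R)\le\int_{E_R}|f|.\tag{2.4}
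$$

Here $\Gamma$ is any coordinate quadrant with vertex $z$ in which $\omega(x'-x)(y'-y)\le0$. The inequality holds because, for $z\in E_R$, one such quadrant lies in $E_R$. In particular, $w$ is bounded and continuous.

**Traveling waves.** Multiplying a profile by a plane wave removes the first order terms from its equation. We obtain

$$
u_{xy}+Vu=\omega u,\qquad V=(T+\varepsilon)|u|^2\in L^2.
$$

Let $M$ be the mass and $V_0=M\mathcal K$. By (2.4),

$$
S(R)\le\|V\|_{L^2(E_R)}\|u\|_{L^2(E_R)}.\tag{2.5}
$$

Together with (2.1) this gives $S(4R)\le o(1)\big(S(R)+R^{-1}\big)$. Therefore

$$
RS(R)\to0,\qquad R\|V-V_0\|_{L^2(E_R)}\to0,\qquad \|V\|_{L^2(E_R)}\le C/R.\tag{2.6}
$$

It follows that $\int\|V(\sigma)\|_{L^2_X}d\sigma<\infty$. If $\omega\neq0$, then (2.3) yields

$$
\|u(\sigma)\|_{L^2_X}\le C\int_\sigma^\infty\|V\|_{L^2_X}\|u\|_{L^2_X}\,d\sigma',
$$

and $u=0$ by Gronwall's inequality. So Theorem 2 concerns only the equation

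$$
u_{xy}+Vu=0.\tag{2.7}
$$

**Solutions with a core.** Suppose that in Theorem 1 the mass of $P(t_n)$ tends to $M\in(0,15\pi/2)$ for some $t_n\to t_*$. Put $\lambda_n=\lambda(t_n)$ and consider the solutions

$$
q_n(t,z)=\lambda_nq\big(t_n+\lambda_n^2t,\ z_0(t_n)+\lambda_nz\big).
$$

Since $(\lambda^2)'\to0$ and $\int^{t_*}\lambda^{-2}=\infty$, we have $(t_*-t_n)/\lambda_n^2\to\infty$. On bounded intervals of $t\ge0$ the rescaled width tends to 1 and the rescaled centre tends to 0.

Thus $q_n=P_n+\mathcal R_n$, where $P_n$ obeys a uniform bound as in (1.2) and $\mathcal R_n\to0$ in $L^4_{\rm loc}$. The equation bounds $\partial_tq_n$ in the sense of distributions. Hence a subsequence of $P_n$ converges uniformly and in $L^2$ on bounded time intervals.

On a fixed compact set, the mass of $q_n$ outside a large radius $L$ contributes $O(L^{-2})$ to $V$. So the limit solves (1.1) for $t\geq0$. It satisfies

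$$
|q|+|\nabla q|\le C(1+r)^{-a},\qquad \int|q|^2=M\in(0,15\pi/2).\tag{2.8}
$$

To prove Theorem 1 it suffices to exclude such solutions.

## §3. Asymptotics of the tail

Write $M=2\pi m(m+1)$ with $m>0$, so that the basic lump has $m=1$. Denote

$$
\mathcal L=\partial_x\partial_y+V_0,\qquad p(a)=(a+m)(a-m-1).
$$

Since $\partial_x\partial_y=i(\partial_z^2-\partial_{\bar z}^2)$, we have

$$
\mathcal L(z^a\bar z^b)=i\big(p(a)z^{a-2}\bar z^b-p(b)z^a\bar z^{b-2}\big).\tag{3.1}
$$

Put $d_0=1$ and $d_l=d_{l-1}/p(2l-m)$. For integers $0\le j<m$ define

$$
h_j=\sum_{l=0}^jd_ld_{j-l}\,z^{2l-m}\bar z^{2(j-l)-m},\qquad \alpha_j=2(m-j).
$$

By (3.1), $\mathcal Lh_j=0$. The function $h_j$ is real, even in $x$ and in $y$, and homogeneous of degree $-\alpha_j$. All its coefficients have the sign $(-1)^j$, so it does not vanish on the axes.

In each quadrant put $|x|=e^{\tau+s}$ and $|y|=e^{\tau-s}$. Then $dx\,dy=2|xy|\,d\tau\,ds$ and

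$$
4xy\,\mathcal L=\partial_\tau^2+\mathcal H,\qquad \mathcal H=-\partial_s^2-\frac{4m(m+1)}{\cosh^22s}.
$$

This is the Pöschl–Teller operator. Its spectrum consists of the continuous part $[0,\infty)$ and the simple eigenvalues $-\alpha_j^2$ [10, §23]. The eigenfunctions are $\chi_j(s)=e^{\alpha_j\tau}h_j$.

We need two consequences. Let $b>0$ differ from all $\alpha_j$. Factorization shows that $|(i\xi-b)^2+\lambda|\ge c(1+|\xi|)$ for real $\xi$ and for $\lambda$ in the spectrum. Hence

$$
\|e^{b\tau}v\|_{L^2_{\tau,s}}\le C\|e^{b\tau}(\partial_\tau^2+\mathcal H)v\|_{H^{-1}_\tau L^2_s}\tag{3.2}
$$

whenever the left side is finite.

Now let $w_{\tau\tau}+\mathcal Hw=F$ for large $\tau$. Suppose that $\|w\|$ and $\int_\tau^{\tau+1}\|F\|$ decay exponentially, the norms being those of $L^2_s$. Then

$$
\begin{gathered}
w=\sum_jA_j(\tau)e^{-\alpha_j\tau}\chi_j+w^\sharp,\qquad A_j'=-\frac{e^{\alpha_j\tau}\langle F,\chi_j\rangle}{2\alpha_j\|\chi_j\|^2},\\
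\sup_s|w^\sharp(\tau)|\le C\int_\tau^\infty(1+\tau'-\tau)\|F(\tau')\|\,d\tau'.
\end{gathered}\tag{3.3}
$$

The term $w^\sharp$ collects the growing modes and the continuous spectrum, both integrated from $+\infty$. For the latter we use that $\mathcal H^{-1/2}\sin(t\mathcal H^{1/2})$ has norm $O(1+t)$ from the continuous subspace of $L^2$ to $H^1$.

**Lemma 3.1.** *Let $w$ be continuous in a closed quadrant for large $r$. Suppose that $w=O(r^{-a})$ and $\mathcal Lw=O_2(r^{-b-2})$, where $0<a<b$. Then, for every $b'<b$,*

$$
w=\sum_{a\le\alpha_j<b}c_jh_j+O(r^{-b'}).
$$

*Proof.* For $F=4xy\mathcal Lw$ we have $\int_\tau^{\tau+1}\|F\|=O(e^{-b\tau})$. By (3.3), $A_j$ has a limit $c_j$ if $\alpha_j<b$, and this limit vanishes if $\alpha_j<a$. After subtracting $\sum c_jh_j$ we have $w=O(|xy|^{-b'/2})$ and still $w=O(r^{-a})$.

Integrate $w_{xy}=\mathcal Lw-V_0w$ over the outward quadrant with vertex $z$. Where $|xy|\le\kappa r^2$ we have $|V_0|\le C\kappa r^{-2}$. Elsewhere $|w|\le C_\kappa r^{-b'}$. Therefore

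$$
S(R)\le C_\kappa R^{-b'}+C\kappa\int_R^\infty S(\varrho)\frac{d\varrho}\varrho.\tag{3.4}
$$

We may assume $b'\geq a$. Choose $C\kappa<a/2$ and iterate (3.4), starting from $S=O(R^{-a})$. This gives $S=O(R^{-b'})$. ∎

**Power decay.** Let $u\neq0$ solve (2.7). We first show that $u=O(r^{-a})$ for some $a>1$. The delicate case is that in which some $\alpha_j$ equals 1.

In each quadrant $u_{\tau\tau}+\mathcal Hu=-Wu$, where $W=4xy(V-V_0)$. For $n\le\tau<n+1$ let $\mu(\tau)$ be the mass of $u$ in $r>e^n$. Then

$$
W=\frac{2\mu(\tau)}{\pi\cosh^22s}+W_1,\qquad 0\le\mu\to0,\qquad\int_0^\infty\|W_1\|\,d\tau<\infty.\tag{3.5}
$$

Indeed, by (2.1) with $R=e^n$,

$$
\int_n^{n+1}\|W_1\|\,d\tau\le Ce^{-n}\int_{r<e^n}r|u|^2+Ce^n\|u\|^2_{L^4(r>e^n)}.
$$

The first term is summable in $n$. The sum of the second is at most $C+C\sum_n(e^nS(e^n))^2$. This is finite, because (2.4) and (2.6) give

$$
e^nS(e^n)\le C\sum_{l\ge n}e^{n-l}\|u\|_{L^2(E_{e^l}\setminus E_{e^{l+1}})}.
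$$

Take $0<\gamma<1/3$ such that $|\alpha_j-1|\ge2\gamma$ whenever $\alpha_j\ne1$. Put

$$
\varphi(\tau)=e^\tau\sup_s|u|,\qquad\varphi^*(\tau)=\sup_{\tau'\ge0}e^{-\gamma|\tau-\tau'|}\varphi(\tau').
$$

By (2.6), $\varphi\to0$. We may assume $\varphi\not\equiv0$, so that $\varphi^*\ge ce^{-\gamma\tau}$. If some $\alpha_j=1$, write $A=A_j$ and $\chi=\chi_j$. Otherwise put $A=0$.

In (3.3), integrate $A_j'$ from $+\infty$ when $\alpha_j<1$, and from 0 when $\alpha_j>1$. We obtain

$$
\sup_s|e^\tau u-A\chi|\le Ce^{-2\gamma\tau}+C\int_0^\infty e^{-2\gamma|\tau-\tau'|}\|W\|\varphi\,d\tau'=o(\varphi^*(\tau)).\tag{3.6}
$$

The last step uses $\int e^{-\gamma|\tau-\tau'|}\|W(\tau')\|\,d\tau'\to0$.

Also $|A'|\le C\|W\|\varphi$. Hence $e^{-\gamma|\tau-\tau'|}|A(\tau')-A(\tau)|=o(\varphi^*(\tau))$ as both arguments tend to infinity. Together with (3.6) this gives, for large $\tau$ and $\tau'$,

$$
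e^{-\gamma|\tau-\tau'|}\varphi(\tau')\le C|A(\tau)|+\tfrac12\varphi^*(\tau).
$$

Consequently $\varphi^*\le C|A|+Ce^{-\gamma\tau}$.

If some $\alpha_j=1$, then (3.3), (3.5) and (3.6) yield

$$
A'=c\mu A+o(\mu\varphi^*)+O(\|W_1\|\varphi^*),\qquad c>0.
$$

Since $\mu\ge0$, it follows that $|A|'\ge-C\|W_1\||A|-C(1+\|W_1\|)e^{-\gamma\tau}$ for large $\tau$. As $A\to0$, integration from $+\infty$ gives $A=O(e^{-\gamma\tau})$.

In both cases $u=O(|xy|^{-(1+\gamma)/2})$. Use this bound where $|xy|\geq r^{2-\eta}$, and use $u=O(1/r)$ elsewhere. Then $\|u\|_{L^2(E_R)}$ decays like a power of $R$. By (2.5) and (2.6), $u=O(r^{-a})$ with $a>1$.

**The leading term.** Now $V-V_0=O_2(r^{-2-\eta})$ by (2.2). Each application of Lemma 3.1 either produces a nonzero term $c_jh_j$ or improves the decay by a fixed power. The coefficients in adjacent quadrants agree, because $u$ is continuous and $h_j\neq0$ on the axes.

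Decay faster than every power is impossible. To see this, put $G(R)=\int_{E_R}|Vu|$. Then $S\le G$, so $-G'(R)\le G(R)\int_{\partial E_R}|V|$. The integral of $|V|$ over the complement of $E_R$ is $O(\log R)$. Thus

$$
G(R)\ge G(0)(2+R)^{-C},\tag{3.7}
$$

and rapid decay would force $u=0$. We conclude that, for some $j$,

$$
u=ch_j+O(r^{-\alpha-\eta}),\qquad c\ne0,\qquad\alpha=\alpha_j>1.\tag{3.8}
$$

## §4. The solvability condition

For later use we work under weaker assumptions than (2.7). Let $u$ be continuous and satisfy (3.8). Let $\rho$ be real and bounded, and suppose that

$$
\int\rho=M,\qquad\rho=|u|^2+O(r^{-2\alpha-\eta}),\qquad u_{xy}+u\,(T+\varepsilon)\rho=O_2(r^{-3\alpha-\eta}).\tag{4.1}
$$

Write $h=h_j$ and $\beta=3\alpha-2$. We assume that $\beta$ is none of the $\alpha_i$. Equivalently,

$$
3j+1-2m\notin\{0,1,2,\dots\}.\tag{4.2}
$$

Apply (2.2) separately to $|c|^2h^2\mathbf 1_{r>1}$ and to the rest of $\rho$. The first part is even in $y$, so its potential and each of its multipole terms are odd in $y$. Hence

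$$
(T+\varepsilon)\rho=\operatorname{Im}\Omega+V_1+\varepsilon|c|^2h^2+O_2(r^{-2\alpha-\eta}).
$$

Here $\Omega=M\pi^{-1}z^{-2}+O(z^{-3})$ is a polynomial in $1/z$, and $V_1=O_2(r^{-2\alpha}\log r)$ is odd in $y$.

The multipole terms can be removed exactly. We have

$$
\partial_x\partial_y+\operatorname{Im}\Omega=i(L-\bar L),\qquad L=\partial_z^2-\Omega/2.
$$

Infinity is a regular singular point of $L$, with indicial polynomial $p$. For $x\ge0$ and large $r$, the Frobenius method (allowing logarithms) gives holomorphic functions $f_l$, $0\le l<m$, such that

$$
Lf_0=0,\qquad Lf_l=f_{l-1},\qquad f_l=d_lz^{2l-m}\big(1+O(r^{-1/2})\big).
$$

Put $H_i=\sum_{l=0}^if_l\overline{f_{i-l}}$. Then $(L-\bar L)H_i=0$ by telescoping, and $H_i=h_i+O(r^{-\alpha_i-1/2})$.

Apply Lemma 3.1 repeatedly in the two quadrants with $x\ge0$, each time replacing $h_i$ by $H_i$. The coefficients in these quadrants agree by continuity on $y=0$. Since $\operatorname{Im}\Omega-V_0=O(r^{-3})$, finitely many steps give

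$$
u=\sum_{\alpha_i<\beta}c_iH_i+w,\qquad w=O(r^{-b})\ \text{ for all }b<\beta,
$$

$$
\mathcal Lw=-cV_1h-\varepsilon|c|^2c\,h^3+O_2(r^{-\beta-2-\eta}).
$$

The operator $\mathcal L$ reverses parity in $y$. Therefore the odd part $w_o$ of $w$ satisfies

$$
\mathcal Lw_o=-\varepsilon|c|^2c\,h^3+O_2(r^{-\beta-2-\eta}),\qquad w_o(x,0)=0.\tag{4.3}
$$

Let $g$ be homogeneous of degree $-\beta-2$ and continuous in the closed first quadrant minus the origin. By (4.2), the equation $\mathcal Lv=g$ has exactly one solution of degree $-\beta$ that is continuous on the same set. It is

$$
v=4e^{-\beta\tau}(\mathcal H+\beta^2)^{-1}\big(g|_{\tau=0}\big).
$$

Put $\Lambda(g)=v(1,0)$. The Green function of $\mathcal H+\beta^2$ shows that

$$
\Lambda(g)=c_0\int J(s)\,g|_{\tau=0}\,ds,\qquad c_0\neq0,
$$

where $J\neq0$ solves $(\mathcal H+\beta^2)J=0$ and decays as $s\to-\infty$.

Take $g=h^3$. By (4.3) and Lemma 3.1, $w_o+\varepsilon|c|^2c\,v=O(r^{-\beta-\eta})$. On the axis $y=0$ this gives

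$$
\varepsilon\,\Lambda(h_j^3)=0.\tag{4.4}
$$

It remains to evaluate $\Lambda(h_j^3)$. Put $N=3j$ and $\theta=\arg z$. For $n\in\mathbb Z$ define

$$
g_n=r^{-3\alpha}\cos2(2n-N)\theta,\qquad p_n=p(2n-3m)=2(m-n)(4m+1-2n).
$$

Cubing $h_j$ gives $h_j^3=\sum_{n=0}^Ne_ng_n$. The coefficients $e_n$ are rational in $m$ and have one sign. By (3.1),

$$
\mathcal L\operatorname{Im}\big(z^{2n-3m}\bar z^{2(N+1-n)-3m}\big)=p_ng_{n-1}-p_{N+1-n}g_n.
$$

The function under $\mathcal L$ vanishes on the axis. So the numbers $\Lambda_n=\Lambda(g_n)$ satisfy

$$
p_n\Lambda_{n-1}=p_{N+1-n}\Lambda_n,\qquad\Lambda_n=\Lambda_{N-n}.
$$

We have $p_n\ne0$ for $n\le N/2$. Otherwise $m$ would be an integer not exceeding $3j/2$, contrary to (4.2). Hence $\Lambda_n=\ell_n\Lambda_{[N/2]}$, where

$$
\ell_n=\ell_{N-n}=\prod_{n<l\le N/2}\frac{p_{N+1-l}}{p_l}\qquad(n\le N/2).
$$

Moreover $\Lambda_{[N/2]}\ne0$. If it vanished, the integrable function $J(s)(\cosh2s)^{-3\alpha/2}$ would be orthogonal to all polynomials in $\cos2\theta=\tanh2s$ that have the parity of $N$. Then $J$ would be even or odd, hence an eigenfunction of $\mathcal H$. This contradicts (4.2).

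Thus, for $\varepsilon\ne0$ and under (4.2), condition (4.4) becomes

$$
I_j(m):=\sum_{n=0}^{3j}e_n\ell_n=0.\tag{4.5}
$$

The function $I_j$ is rational in $m$. For $m>3j$ all its terms have one sign, so it has finitely many zeros. We have $I_0=1$. For $j=1$ the $e_n$ are proportional to $1,3,3,1$, and $I_1$ is a nonzero multiple of

$$
p_3+3p_1=32(m-1)^2+4>0.
$$

Let $\mathcal M$ consist of the numbers $2\pi m(m+1)$ for which some integer $0\le j<m-\frac12$ either violates (4.2) or satisfies (4.5). This set is locally finite.

If $m<2$, only $j=0$ and $j=1$ occur. In these cases $3j+1-2m$ is negative or lies in $(0,1)$, and $I_j(m)\neq0$. Hence $\mathcal M\subset[12\pi,\infty)$. Theorem 2(a) is proved.

## §5. Perturbation of a traveling wave

Suppose that Theorem 2(b) fails. Then there are solutions $u_n$ of (2.7) with parameters $\varepsilon_n\to\varepsilon$, where $\varepsilon_n\ne\varepsilon$ and $\varepsilon_n\ne0$, such that $|u_n|$ has a nonzero limit in $L^2$. By part (a), we may assume that all $u_n$ have the same mass $M$. Choose $1<b<b_1<2$ so that $(1,b_1]$ contains no $\alpha_j$.

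Introduce the real Hilbert spaces

$$
Y_b=\{f:(1+r)^{b+1}f\in L^2\},\qquad Z_b=\{w\in L^2:w_{xy}\in Y_b\},\qquad\|w\|_{Z_b}=\|w_{xy}\|_{Y_b}.
$$

By (2.4) and the discrete Hardy inequality,

$$
S(0)^2+\sum_{k\ge0}\big(2^{kb}S(2^k)\big)^2\le C\|w\|_{Z_b}^2.
$$

By (2.4) again, the unit ball of $Z_b$ is equicontinuous. So $Z_b$ embeds compactly into the space with norm $\sup(1+r)^{b'}|w|$ whenever $b'<b$. Also

$$
\|Vw\|_{Y_b}\le C\|w\|_{Z_b}\sup_{R\ge0}(1+R)\|V\|_{L^2(E_R)}.\tag{5.1}
$$

In view of (2.1), $\Phi(w,\varepsilon)=w_{xy}+w(T+\varepsilon)|w|^2$ is a continuous polynomial map from $Z_b\times\mathbb R$ to $Y_b$.

Since $b\le3$, we have $r^{2b+2}V_0^2\le C|xy|^{b-1}$. So (3.2), applied in the four quadrants, bounds $\|r^{b+1}V_0w\|_2$ by $C\|r^{b+1}\mathcal Lw\|_2$. The same bound then holds for $\|r^{b+1}w_{xy}\|_2$. Consequently, if $V\in L^2$ and $R\|V-V_0\|_{L^2(E_R)}\to0$, then

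$$
\|w\|_{Z_b}\le C\|w_{xy}+Vw\|_{Y_b}+C\sup|w|,\qquad w\in Z_b.\tag{5.2}
$$

The constant depends only on $M$, $b$, $\|V\|_2$ and the rate of this convergence. All this holds for $b_1$ as well.

By (2.5), for every $K>0$,

$$
\sup|u_n|\le C\|u_n\|_4^2\le C\sup|u_n|\;\|u_n\mathbf 1_{|u_n|>K}\|_2+CK.
$$

The functions $|u_n|^2$ are uniformly integrable, so the $u_n$ are uniformly bounded. Their $L^2$ tails are uniformly small, so (2.6) holds uniformly in $n$.

By (3.8), $u_n\in Z_{b_1}$, and (5.2) bounds $u_n$ in this space. The compact embedding and the equation now give a subsequence that converges in $Z_b$ to a solution $u\ne0$.

The derivative of $\Phi$ in $w$ at $(u,\varepsilon)$ is $\partial_x\partial_y+V$ plus a compact operator. By (5.2), it has a finite-dimensional kernel and a closed range. The same is true of the full derivative.

Project $\Phi$ orthogonally onto the range of the full derivative. By the implicit function theorem, the zeros of the projected map near $(u,\varepsilon)$ form a finite-dimensional real analytic manifold. On this manifold the solutions are the zeros of the analytic function $\|\Phi\|_{Y_b}^2$.

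The curve selection lemma [11] states that every point in the closure of a semianalytic set is the endpoint of an analytic arc otherwise contained in that set. Hence there is an analytic arc of nonzero solutions, starting at $(u,\varepsilon)$, along which the parameter is not constant.

We show that no such arc exists. For a solution in $Z_b$, formula (2.4) and Hardy's inequality give

$$
\|xu_x\|_2+\|yu_y\|_2\le C\|xy\,u_{xy}\|_2<\infty.
$$

Put $\rho=|u|^2$. Pair (2.7) with $u$ and with $u+xu_x+yu_y$. Since $T$ commutes with dilations, we obtain

$$
\int\bar uu_{xy}+\int V\rho=0,\qquad\int\bar uu_{xy}+\frac12\int V\rho=0.
$$

This yields the Pohozaev identity $\int V\rho=0$, as in [6].

Let a dot denote the derivative along the arc. Differentiating (2.7) and pairing with $u$ gives $\int\dot V\rho=0$. Differentiating the Pohozaev identity then gives $\int V\dot\rho=0$. But

$$
\int\dot V\rho=\int V\dot\rho+\dot\varepsilon\int\rho^2.
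$$

So $\dot\varepsilon=0$, which is a contradiction.

Thus $\varepsilon$ is locally constant on the set of pairs $(u,\varepsilon)$ that correspond to traveling waves. This set is separable, so $\varepsilon$ takes at most countably many values on it. Theorem 2 is proved.

## §6. Uniform asymptotics with respect to the frequency

For time-dependent solutions all frequencies are present. Put $\tilde V_0=V_0\mathbf 1_{E_1}$.

**Lemma 6.1.** *Let $b>0$ differ from all $\alpha_j$, and let $\omega\ne0$ be real. If $w\in L^2$ and $w_{xy}+\tilde V_0w-\omega w=f\in Y_b$, then*

$$
\sup(1+r)^b|w|\le C\big(\|f\|_{Y_b}+\|w\|_2\big),
$$

*where $C$ does not depend on $\omega$.*

*Proof.* Normalize the bracket to 1. By (2.4), $S(0)\le C$, and for $R\ge1$

$$
S(R)\le CR^{-b}+\int_{E_R}|V_0w|\le CR^{-b}+C\int_R^\infty S(\varrho)\frac{d\varrho}{\varrho}.\tag{6.1}
$$

If we keep the Bessel function in (2.4) and use $|J_0(t)|\le Ct^{-1/2}$, we get instead

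$$
S(R)\le CR^{-b}+C(|\omega|R^2)^{-1/4}S(R).
$$

So $S(R)\le CR^{-b}$ when $|\omega|R^2$ is large. Fix a small $\delta>0$ and put $R_0=\delta|\omega|^{-1/2}$. Gronwall's inequality in (6.1) extends the bound to

$$
S(R)\le C_\delta R^{-b},\qquad R\ge\max(1,R_0/e).\tag{6.2}
$$

This finishes the proof if $R_0\le e^3$.

Otherwise let $\psi(\tau)$ be a cutoff supported in $[0,\log R_0]$ and equal to 1 on $[1,\log R_0-1]$. In each quadrant,

$$
(\partial_\tau^2+\mathcal H)(\psi w)=4xy\,\psi(f+\omega w)+2(\psi'w)_\tau-\psi''w.
$$

Apply (3.2). On the support of $\psi$ we have $|\omega xy|\le\delta^2$, so the term with $\omega$ is absorbed. The cutoff terms are bounded by $\|w\|_2$ at the lower end and by (6.2) at the upper end. Therefore

$$
\int_{\psi=1}|xy|^{b-1}|w|^2\,dx\,dy\le C.
$$

Together with (6.2) and the boundedness of $w$, this bounds the integral of $|V_0w|$ over $E_R\cap\{|xy|\ge\kappa r^2\}$ by $C_\kappa R^{-b}$. Thus (3.4) holds with $b'=b$ and with constants independent of $\omega$. Since $\sup R^bS(R)$ is finite by (6.2), a small $\kappa$ gives the claim. ∎

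**Averaging in time.** Suppose that a solution satisfying (2.8) exists for $t\ge0$. Then $m<3/2$. Such solutions lie in $H^1$ and conserve mass and momentum.

Let $\Sigma$ be the set of solutions on the whole time axis that satisfy (2.8) with the same $C$, $a$ and $M$. Give it the topology of locally uniform convergence. By the equation and the Arzelà–Ascoli theorem, $\Sigma$ is compact. It is nonempty, since it contains the limits of time shifts of our solution.

By the Krylov–Bogolyubov theorem, the time shifts have an ergodic invariant probability measure on $\Sigma$. Denote the mean by $\mathbb E$. From now on $\|\cdot\|$ is the norm of $L^2(\Sigma)$. The shifts act in this space as $e^{2itD}$, where $D$ is self-adjoint and its kernel consists of the constants.

Regard $Q(z)=q(0,z)$ as a function of $z$ with values in $L^2(\Sigma)$. Then (1.1) becomes $Q_{xy}+VQ=DQ$. The gradient bound in (2.8) controls the singular part of $T$ pointwise. So, uniformly on $\Sigma$,

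$$
|U|\le C(1+r)^{-2-\gamma},\qquad U=V-\tilde V_0,
$$

for some $\gamma\in(0,1)$. Put $u=\mathbb EQ$ and $w=Q-u$. Then

$$
u_{xy}+\tilde V_0u=-\mathbb E(UQ),\qquad w_{xy}+\tilde V_0w-Dw=-UQ+\mathbb E(UQ).\tag{6.3}
$$

On functions of mean zero, $D$ is equivalent to multiplication by a function $\omega$ that is nonzero almost everywhere. So we may integrate the square of the estimate of Lemma 6.1 over the spectral measure. If the right side of the second equation in (6.3) is $O_2(r^{-b-2})$, it follows that $\|w\|=O(r^{-b'})$ for all $b'<b$.

Apply this fact to $w$ and Lemma 3.1 to $u$, repeatedly. Each step gains a fixed power of decay until a term $ch_j$ appears.

Decay of $\|Q\|$ faster than every power is impossible. Indeed, (2.4) on the subspaces $D\le0$ and $D>0$ gives $\sup_{E_R}\|Q\|\le2\int_{E_R}\|VQ\|$. The argument leading to (3.7) would then give $Q=0$.

As $m<3/2$, only $\alpha_0$ can exceed 1. We arrive at

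$$
u=ch_0+O(r^{-\alpha-\eta}),\qquad\|w\|=O(r^{-\alpha-k}),\qquad c\ne0,\quad1<\alpha=2m<3,\tag{6.4}
$$

for some $k>0$.

**The oscillating part.** We show that every $k<2$ is admissible in (6.4). Put

$$
\rho=\mathbb E|Q|^2=|u|^2+\|w\|^2,\qquad\tilde\rho=|Q|^2-\rho,\qquad\tilde V=(T+\varepsilon)\tilde\rho.
$$

Since $|u|+|w|\le C(1+r)^{-a}$ on $\Sigma$, we have $\|\tilde\rho\|=O(r^{-\nu})$ with $\nu=a+\alpha+k$. The mass is constant on $\Sigma$, so $\int\tilde\rho=0$.

If $\nu>3$, the first moment $B=\int z\tilde\rho\in L^2(\Sigma)$ vanishes too. To see this, differentiate in time the first moment of $|q|^2$ cut off at a radius $R$. As $R\to\infty$, the derivative converges uniformly to a linear combination $\Pi$ of the components of the momentum. Thus

$$
e^{2itD}B-B=t\Pi.
$$

The left side is bounded in $L^2(\Sigma)$, so $\Pi=0$. Then $B$ is invariant and has mean zero, so $B=0$.

Formula (2.2) also holds for densities with values in $L^2(\Sigma)$. It now gives

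$$
\tilde V=O_2(r^{-\min(\nu,4)}\log r).
$$

The right side of the second equation in (6.3) equals $-\tilde Vu-Uw+\mathbb E(Uw)$. Hence $k$ may be replaced by any number below

$$
\min(k+a+\alpha-2,\ k+\gamma,\ 2).
$$

After finitely many steps $k$ is as close to 2 as we wish, and $\tilde V=O_2(r^{-4}\log r)$.

The first equation in (6.3) now reads

$$
u_{xy}+u\,(T+\varepsilon)\rho=-\mathbb E(\tilde Vw)=O_2(r^{-\alpha-4-k}\log r).
$$

Since $\alpha<3$, we have $\alpha+4+k>3\alpha$ for $k$ close to 2. Also $\rho=|u|^2+O(r^{-2\alpha-2k})$. So all of (4.1) holds, with $j=0$.

For $j=0$, condition (4.2) is satisfied and $I_0=1$. By §4 this is impossible unless $\varepsilon=0$. Hence no solution satisfies (2.8) when $\varepsilon\ne0$, and the mass of $P(t)$ has no limit point in $(0,15\pi/2)$.

Finally, since $\mathcal R\to0$ locally and $P$ decays uniformly, no limit point of the mass of $P(t)$ exceeds the supremum of the mass of $q$. This gives the last assertion. Theorem 1 is proved.
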